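\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Hom{\mathrm{Hom}}
\def\Ham{\mathrm{Hom}_{am}}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fk{\mathfrak k}
\def\fl{\mathfrak l}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\ft{\mathfrak t}
\def\fz{\mathfrak z}

\begin{document}

\title[Characteristic numbers and amenable boundary holonomy]{On characteristic numbers of representations with amenable boundary holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact oriented $n$-manifold with arbitrary boundary and let $G$ be a semisimple Lie group. A continuous bounded cohomology class of $G$ of degree $n$ assigns a number to each representation of $\pi_1(M)$ in $G$ with amenable boundary holonomy. The volume of a representation is the basic example. We show that for $n\geq4$ this number is invariant under deformation, for every $G$ and every class. This applies to all representations of torsion-free nonuniform lattices of real rank one in dimension at least $4$. For such lattices we also show that the numbers defined by rational characteristic classes are rational.
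\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, connected, oriented, smooth manifold of dimension $n\geq2$ with fundamental group $\Gamma$. Let $G$ be the identity component of the isometry group of a symmetric space $X$ of noncompact type. If $M$ is closed, an invariant $n$-form on $X$ assigns a number to each representation $\rho:\Gamma\to G$: pull the form back by an equivariant map and integrate. When $\dim X=n$, this is the \emph{volume} of $\rho$. Other forms give Euler, Chern and Borel numbers. None of these numbers changes when $\rho$ is deformed \cite{CS,BCG}.

If $M$ has boundary, the integral needs a boundary correction. Burger--Iozzi--Wienhard \cite{BIW} and Bucher--Burger--Iozzi \cite{BBI1} obtained a canonical one from bounded cohomology, when the boundary components have amenable fundamental groups. The corrected number can vary with $\rho$. It does so for punctured surfaces, and for cusped hyperbolic $3$-manifolds under Dehn surgery. One would like to know when else this can happen.

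S.~Kim and I.~Kim \cite{KK} answered this question for the volume of representations of a nonuniform lattice of $\mathrm{SO}(n,1)$ into $\mathrm{SO}(n,1)$. Using the Schl\"afli formula, as Besson--Courtois--Gallot \cite{BCG} had done for closed manifolds, they showed that the volume is locally constant for $n\geq4$. In the same setting, Bucher--Burger--Iozzi \cite{BBI2} proved integrality up to a universal factor for even $n\geq4$.

We answer the question for all manifolds, all target groups and all classes. The hypothesis on the boundary can be moved from the manifold to the representation. Call $\rho$ \emph{boundary-amenable} if the image of each peripheral subgroup has amenable closure in $G$, and let $\Ham(\Gamma,G)$ be the set of such representations. A class $\kappa\in H^n_{c,b}(G,\R)$ defines a \emph{characteristic number} $\kappa(\rho)$ for each of them; see Definition \ref{def:number}.

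\begin{theorem}\label{thm:main}
The set $\Ham(\Gamma,G)$ is closed and semialgebraic. If $n\geq4$, then for every $\kappa\in H^n_{c,b}(G,\R)$ the function $\rho\mapsto\kappa(\rho)$ is constant on each connected component of $\Ham(\Gamma,G)$. In particular, it takes finitely many values.
\end{theorem}

The volume class of $X$ is always bounded \cite{LS,Bu}, so the theorem covers the volume of representations in every rank. Kupers--Rudenko--Sierra recently showed that the comparison map $H^*_{c,b}(G,\R)\to H^*_c(G,\R)$ is surjective but not always injective \cite{KRS1,KRS2}. We will see that $\kappa(\rho)$ depends only on the image of $\kappa$ under this map (Proposition \ref{prop:kernel}; compare \cite{Ki} for volume classes). Thus every invariant form has a well-defined characteristic number. Our proofs do not use \cite{KRS1,KRS2}.

A complete finite-volume manifold of pinched negative curvature is the interior of a compact manifold with virtually nilpotent peripheral subgroups. All its representations are therefore boundary-amenable.

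\begin{corollary}\label{cor:lattice}
Let $\Gamma$ be the fundamental group of a complete, oriented, finite-volume manifold of pinched negative curvature and dimension $n\geq4$. For instance, $\Gamma$ may be a torsion-free real, complex, quaternionic or octonionic hyperbolic lattice of that dimension. Then for every $G$, every characteristic number is constant on each connected component of $\Hom(\Gamma,G)$.
\end{corollary}

We call $\kappa$ \emph{integral} if its image in $H^n_c(G,\R)$ comes from $H^n(BG,\Z)$. The Euler class of $X$ and the monomials in the Chern classes of homogeneous bundles give examples.

\begin{theorem}\label{thm:rational}
Let $n\geq4$ and let $\kappa$ be integral. If $\rho$ sends every peripheral subgroup to a virtually solvable group, then $\kappa(\rho)\in\mathbb Q$. This applies to all $\rho$ when the peripheral subgroups are amenable. If every boundary component of $M$ admits a flat metric, then the denominator of $\kappa(\rho)$ divides a number depending only on $G$ and $n$.
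\end{theorem}

For example, let $\iota:\Gamma\to\mathrm{PU}(m,1)$ be a torsion-free nonuniform lattice and let $X$ be Hermitian. Let $k_G$ and $k_0$ be the bounded K\"ahler classes of $G$ and $\mathrm{PU}(m,1)$, normalized as first Chern classes of the canonical bundles. Applying the two theorems to $\rho\times\iota$ gives the following.

\begin{corollary}
Let $m\geq2$ and $1\leq j\leq m$. The number $(k_G^j\cup k_0^{m-j})(\rho\times\iota)$ is rational and is constant on each connected component of $\Hom(\Gamma,G)$.
\end{corollary}

The case $j=1$ is an invariant of Toledo type. If $j=m=\dim_{\mathbb C}X$, it is a multiple of the volume.

In dimensions $2$ and $3$, Theorem \ref{thm:main} is false. The same proof still gives constancy on smaller sets.

\begin{theorem}\label{thm:low}
Let $\kappa\in H^n_{c,b}(G,\R)$. On each of the following sets, $\kappa(\rho)$ is locally constant and takes finitely many values.
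\begin{enumerate}
\item For $n=3$, the boundary-amenable $\rho$ such that all eigenvalues of $\mathrm{Ad}\,\rho(\gamma)$ have modulus one for every peripheral $\gamma$.
\item For $n=2$, the $\rho$ that send each peripheral subgroup into a conjugate of $A_0N_0$, where $G=KA_0N_0$ is an Iwasawa decomposition.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:low} contains the low-dimensional constancy theorems of \cite{KK}. It overlaps with \cite{BIW} and \cite{PP}, and we include it mainly to show where the dimension enters. We do not obtain new sharp Milnor--Wood inequalities, and we do not identify the finitely many values when $\kappa$ is not a multiple of an integral class.

Our approach replaces the Schl\"afli formula by cohomology. To each connected closed amenable subgroup $H<G$ we attach a \emph{variation class} $\Theta_H\in H^{n-2}_c(H,\fh^*)$, which computes the derivative of $\kappa(\rho)$. The idea of differentiating a relative continuous class is due to Pitsch--Porti \cite{PP}, who treated the Borel class of $\mathrm{SL}_m(\mathbb C)$ in degree $3$. The new point is that the classes $\Theta_H$ are compatible with inclusions and conjugations, and that this alone forces them to vanish when $n-2\geq2$. The reason is that a Cartan subalgebra is spanned by elements whose centralizers have split center of dimension at most one.

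\subsection*{Structure of the paper}
Section \ref{sec:pre} gathers facts on cohomology and amenable subgroups. Characteristic numbers are defined and shown to be continuous in Section \ref{sec:number}. We construct the variation class in Section \ref{sec:variation} and prove that it vanishes on abelian subgroups in Section \ref{sec:abelian}. Theorem \ref{thm:main} follows in Section \ref{sec:general}, and Theorem \ref{thm:rational} in Section \ref{sec:rational}. Section \ref{sec:low} treats dimensions $3$ and $2$.

\section{Preliminaries}\label{sec:pre}

The group $G$ is the identity component of the group of real points of an adjoint semisimple algebraic group. Fix a Cartan involution $\theta$, with decomposition $\fg=\fk\oplus\fp$. Fix an Iwasawa decomposition $G=KA_0N_0$, with Weyl group $W$ and minimal parabolic subgroup $P\supset A_0N_0$.

\subsection{Continuous group cohomology}

A $q$-cochain on a Lie group $H$ is a real function on $H^{q+1}$, and $\delta$ is the homogeneous coboundary operator. Invariance always refers to left translations. We use the following standard facts; see \cite{BW} and \cite[Chapter 7]{Mon}.

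\begin{itemize}
\item[-] Convolution on the right with a smooth bump function of integral one, in each variable, is an equivariant cochain map. It preserves boundedness and is equivariantly homotopic to the identity. Hence continuous and continuous bounded classes have smooth representatives, and smooth invariant cochains compute $H^*_c(H,\R)$.
\item[-] Let $H<G$ be closed and amenable. Every bounded continuous $H$-invariant cocycle on $G$ of positive degree is the coboundary of a bounded continuous $H$-invariant cochain.
\item[-] If $H$ is connected with maximal compact subgroup $K_H$, there is a natural van Est isomorphism $H^*_c(H,\R)\cong H^*(\fh,\fk_H;\R)$.
\item[-] $H^*(\fg,\fk;\fg^*)=0$, because the Casimir element acts invertibly on $\fg^*$.
\end{itemize}

For two maps $f,f'$ from a set to $H$, the prism operator
$$hF(v_0,\dots,v_{q-1})=\sum_j(-1)^jF(fv_0,\dots,fv_j,f'v_j,\dots,f'v_{q-1})$$
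satisfies
\begin{equation}\label{eq:prism}
f'^*F-f^*F=\delta hF+h\delta F.
\end{equation}
On invariant cochains of $G$, conjugation $c_g$ acts as right translation by $g^{-1}$. Hence
\begin{equation}\label{eq:conj}
c_g^*F-F=\delta h_gF+h_g\delta F,
\end{equation}
where the prism operator $h_g$ preserves invariance, boundedness, smoothness, Borel measurability and integrality of values.

\subsection{Amenable subgroups}

By Moore \cite{Moo} (see also \cite[Section 3.2]{Zi}), the Zariski closure of a closed amenable subgroup of $G$ is amenable, and so is the stabilizer of a probability measure on $G/P$. In particular, a subgroup has amenable closure exactly when it fixes such a measure.

For a parabolic subgroup $Q$, possibly $G$ itself, let $N_Q$ be the unipotent radical and put $L_Q=Q\cap\theta Q$. Let $\fa_Q$ be the intersection of $\fp$ with the center of the Lie algebra of $L_Q$. Define
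$$A_Q=\exp\fa_Q,\qquad K_Q=(K\cap Q)^\circ,\qquad S_Q=(K_Q\times A_Q)\ltimes N_Q.$$
The group $S_Q$ is closed, connected, amenable and semialgebraic. The parabolic subgroups containing $P$ are called standard. There are finitely many, and they satisfy $A_Q\subset A_0$. The next lemma is essentially in \cite{Moo}.

\begin{lemma}\label{lem:moore}
There is a number $d(G)$ such that every closed amenable subgroup $H<G$ has a subgroup of index at most $d(G)$ that is conjugate into $S_Q$ for some standard $Q$.
\end{lemma}

\begin{proof}
We may assume that $H$ is Zariski closed in $G$. Let $Q$ be minimal among the parabolic subgroups containing $H$. Let $\bar H$ be the Zariski closure of the projection of $H$ to $L_Q$; it is amenable. The normalizer in $L_Q$ of a nontrivial unipotent subgroup lies in a proper parabolic subgroup of $L_Q$ \cite{BT}. By minimality of $Q$, the group $\bar H$ is therefore reductive.

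After conjugation we may assume that $\bar H$ is $\theta$-stable \cite{Mos}. Then $\bar H=(\bar H\cap K)\exp\fb$ with $\fb\subset\fp$, and $\fb$ is abelian by amenability. The group $\bar H\cap K$ acts on $\fb$ through $N_K(\fb)/Z_K(\fb)$, whose order is at most $|W|$.

Choose a parabolic subgroup $Q'\subset Q$ with $L_{Q'}=Z_{L_Q}(\fb)$. A subgroup of $H$ of index at most $|W|$ lies in $(K\cap Q')A_{Q'}N_{Q'}$. Finally, $Q'$ is conjugate under $K$ to a standard parabolic subgroup, so the number of components of $K\cap Q'$ is bounded in terms of $G$.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $K'$ be a closed connected subgroup of $K_Q$ and let $H=K'A_QN_Q$. Pullback along $\fh\to\fk'\oplus\fa_Q$ gives isomorphisms
$$H^p(\fh,\fk';\R)\cong\Lambda^p\fa_Q^*,\qquad
H^p(\fh,\fk';\fh^*)\cong\Lambda^p\fa_Q^*\otimes\big((\fk'\oplus\fa_Q)^*\big)^{\fk'}.$$
\end{lemma}

\begin{proof}
Choose $a\in\fa_Q$ whose eigenvalues on $\fn_Q$ are all positive. Since $a$ centralizes $\fk'$, it acts on both relative cochain complexes. The action is diagonalizable, and it is null-homotopic by Cartan's formula. The cohomology is therefore computed by the kernel of $a$.

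All eigenvalues of $a$ on $\fh^*$ are nonpositive, so the kernel consists of the cochains pulled back from $\fk'\oplus\fa_Q$. The differential vanishes on these, because $\fa_Q$ is central in $\fk'\oplus\fa_Q$.
\end{proof}

We will also use an elementary remark.

\begin{lemma}\label{lem:reflection}
Let a group generated by orthogonal reflections act on a Euclidean vector space, with fixed subspace $V$. Every invariant alternating form is pulled back from $V$ by orthogonal projection. In particular, $(\Lambda^p\fa_0^*)^W=0$ for $p\geq1$.
\end{lemma}

\begin{proof}
Let $v$ be a unit normal to one of the mirrors. Write the form as $v^*\wedge\eta+\eta'$, with $\eta$ and $\eta'$ pulled back from $v^\perp$. The reflection changes the sign of the first term only, so $\eta=0$. These normals span $V^\perp$.
\end{proof}

\subsection{The tangent group}

The tangent bundle $TH$ of a Lie group $H$ is a Lie group, isomorphic to $\fh\rtimes H$. Fiberwise multiplication by $\lambda\in\R$ is an endomorphism $s_\lambda$ of $TH$. Put
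$$\mathcal L^q(H)=\{x\in H^q_c(TH,\R) : s_2^*x=2x\}.$$

Suppose that $H$ is connected. Then $K_H$ is also a maximal compact subgroup of $TH$. The van Est complex of $TH$ is the direct sum of the complexes $C^{*-j}(\fh,\fk_H;\Lambda^j\fh^*)$, on which $s_2^*$ acts by $2^j$. Thus
\begin{equation}\label{eq:linear}
\mathcal L^q(H)\cong H^{q-1}(\fh,\fk_H;\fh^*),\qquad\text{and in particular}\qquad \mathcal L^*(G)=0.
\end{equation}

The differential of a smooth $q$-cochain $F$ is a function $DF$ on $T(H^{q+1})=(TH)^{q+1}$. It is a fiberwise linear cochain on $TH$, and $D$ commutes with $\delta$. If $F$ is invariant under a closed subgroup $H'$, then $DF$ is invariant under $TH'$.

\section{Characteristic numbers of representations}\label{sec:number}

Represent $\kappa\in H^n_{c,b}(G,\R)$ by a bounded continuous invariant cocycle $C$. Since $P$ is amenable, $C=\delta\beta_0$ for a bounded continuous $P$-invariant cochain $\beta_0$ on $G$. After convolving both, we may assume that $C$ and $\beta_0$ are smooth. For a probability measure $m$ on $G/P$, put
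$$\beta_m(g_1,\dots,g_n)=\int_{G/P}\beta_0(g^{-1}g_1,\dots,g^{-1}g_n)\,dm(gP).$$
This depends continuously on $(m,g_1,\dots,g_n)$, where measures carry the weak-$*$ topology.

Let $H<G$ be closed and amenable. A \emph{primitive for $H$} is a smooth, bounded, $H$-invariant cochain $\beta$ on $G$ with $\delta\beta=C$. If $H$ fixes $m$, then $\beta_m$ is one. Any two primitives for $H$ differ by the coboundary of a continuous $H$-invariant cochain.

Triangulate $M$ and order its vertices. Let $z$ be the fundamental chain and write $\partial z=z_1+\dots+z_r$, where $z_i$ is the fundamental cycle of the boundary component $\partial_iM$. Put $\Pi_i=\pi_1(\partial_iM)$. Fix a lift $\widetilde{\partial_iM}\to\widetilde M$ of each inclusion. It determines a homomorphism $\Pi_i\to\Gamma$, and we suppress both maps from the notation.

\begin{definition}\label{def:number}
Let $\rho$ be boundary-amenable. Choose a $\rho$-equivariant map $f$ from the vertices of $\widetilde M$ to $G$, and a primitive $\beta_i$ for $\overline{\rho(\Pi_i)}$ for each $i$. The cochains $f^*C$ and $f^*\beta_i$ descend to $M$ and $\partial_iM$. Set
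\begin{equation}\label{eq:def}
\kappa(\rho)=\langle f^*C,z\rangle-\sum_{i=1}^r\langle f^*\beta_i,z_i\rangle.
\end{equation}
\end{definition}

This number does not depend on the primitives, because each $z_i$ is a cycle. Changing $f$ changes it by
$$\langle hC,\partial z\rangle-\sum_i\langle hC,z_i\rangle=0,$$
by \eqref{eq:prism}. If $C$ is replaced by $C+\delta u$ with $u$ bounded, continuous and invariant, we can replace $\beta_i$ by $\beta_i+u$, and \eqref{eq:def} is again unchanged. Smoothness plays no role in these checks.

If $f$ is extended equivariantly to all of $\widetilde M$, the same cochains define a bounded singular cocycle of the pair $(M,\partial M)$ lifting $\rho^*\kappa$. When the $\Pi_i$ are amenable, the class of such a lift is unique. In that case Definition \ref{def:number} is the definition of \cite{BIW,BBI1}, which is also the one used in \cite{KK}.

\begin{lemma}\label{lem:continuous}
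The set $\Ham(\Gamma,G)$ is closed, and $\rho\mapsto\kappa(\rho)$ is continuous on it.
\end{lemma}

\begin{proof}
Let $\rho_j\to\rho$ with each $\rho_j$ boundary-amenable. Choose probability measures $m_{i,j}$ on $G/P$ fixed by $\rho_j(\Pi_i)$. Every subsequence has a further subsequence along which $m_{i,j}\to m_i$ for all $i$. The measure $m_i$ is fixed by $\rho(\Pi_i)$, so $\rho$ is boundary-amenable.

Choose equivariant maps $f_j$ and $f$ that agree on a set of orbit representatives. Then $f_j\to f$ pointwise. Using the primitives $\beta_{m_{i,j}}$ and $\beta_{m_i}$ in the finite sum \eqref{eq:def}, we get $\kappa(\rho_j)\to\kappa(\rho)$ along this further subsequence.
\end{proof}

The boundary terms can be computed in finite covers. Let $\Pi_i'<\Pi_i$ have index $d_i$, and let $z_i'$ be the fundamental cycle of the corresponding cover of $\partial_iM$. Suppose that
$$\sigma_i:=g_i^{-1}\rho|_{\Pi_i'}\,g_i$$
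takes values in a closed amenable subgroup $H_i$. Let $\beta_{H_i}$ be a primitive for $H_i$. Both $\beta_i$ and the left translate of $\beta_{H_i}$ by $g_i$ are primitives for $\overline{\rho(\Pi_i')}$. Hence
\begin{equation}\label{eq:cover}
\kappa(\rho)=\langle f^*C,z\rangle-\sum_i\frac1{d_i}\langle(g_i^{-1}f)^*\beta_{H_i},z_i'\rangle.
\end{equation}

\section{Construction of the variation class}\label{sec:variation}

The cocycle $DC$ represents an element of $\mathcal L^n(G)=0$. Thus
$$DC=\delta E$$
for a smooth $TG$-invariant $(n-1)$-cochain $E$ on $TG$. Replacing $E$ by $\frac{d}{d\lambda}\big|_{\lambda=0}s_\lambda^*E$, we may assume that $E$ is fiberwise linear.

Let $H<G$ be closed, connected and amenable, and let $\beta$ be a primitive for $H$. Then $E-D\beta$ is a fiberwise linear, $TH$-invariant cocycle on $TG$. Its restriction to $TH$ defines the \emph{variation class}
$$\Theta_H\in\mathcal L^{n-1}(H)\cong H^{n-2}(\fh,\fk_H;\fh^*).$$

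\begin{lemma}\label{lem:natural}
The class $\Theta_H$ does not depend on $E$ or $\beta$. If $H'<H$ is closed and connected, then $\Theta_H$ restricts to $\Theta_{H'}$. For every $g\in G$ we have $c_g^*\Theta_{gHg^{-1}}=\Theta_H$.
\end{lemma}

\begin{proof}
Two choices of $E$ differ by a cocycle whose class lies in $\mathcal L^{n-1}(G)=0$. The difference of two choices of $\beta$ restricts to a smooth cocycle on $H$ that is trivial in $H^{n-1}_c(H,\R)$. It is therefore $\delta a$ for a smooth invariant cochain $a$, and $D\delta a=\delta Da$. This proves the first claim. The second holds because a primitive for $H$ is a primitive for $H'$.

By \eqref{eq:conj}, $c_g^*C=C+\delta u$, where $u=h_gC$ is smooth, bounded and invariant. Let $\beta'$ be a primitive for $gHg^{-1}$. Then $c_g^*\beta'-u$ is a primitive for $H$, and $c_g^*E-Du$ is an admissible choice of $E$. With these choices $\Theta_H$ is represented by $c_g^*(E-D\beta')$.
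\end{proof}

The following proposition takes the place of the Schl\"afli formula.

\begin{proposition}\label{prop:variation}
Fix finite index subgroups $\Pi_i'<\Pi_i$ and closed connected amenable subgroups $H_i<G$. Let $\rho_t$ and $g_{i,t}$ be $C^1$ paths such that $\sigma_{i,t}=g_{i,t}^{-1}\rho_t|_{\Pi_i'}\,g_{i,t}$ takes values in $H_i$. Let $\dot\sigma_i:\Pi_i'\to TH_i$ be the velocity of $\sigma_{i,t}$, which is a homomorphism. Then
$$\frac{d}{dt}\kappa(\rho_t)=\sum_i\frac1{d_i}\langle\dot\sigma_i^*\Theta_{H_i},z_i'\rangle.$$
\end{proposition}

\begin{proof}
Let $f_t$ be the $\rho_t$-equivariant map with prescribed constant values on a set of orbit representatives, and put $f_{i,t}=g_{i,t}^{-1}f_t$. Their velocities $\dot f$ and $\dot f_i$ take values in $TG$ and differ by left multiplication by an element of $TG$. Since $DC=\delta E$ and $E$ is $TG$-invariant,
$$\frac{d}{dt}\langle f_t^*C,z\rangle
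=\sum_i\langle\dot f^*E,z_i\rangle
=\sum_i\frac1{d_i}\langle\dot f_i^*E,z_i'\rangle.$$
Differentiating \eqref{eq:cover} now gives
$$\frac{d}{dt}\kappa(\rho_t)=\sum_i\frac1{d_i}\langle\dot f_i^*(E-D\beta_{H_i}),z_i'\rangle.$$

The cochain $E-D\beta_{H_i}$ is a $TH_i$-invariant cocycle and $z_i'$ is a cycle. By \eqref{eq:prism}, we may replace $\dot f_i$ by any other $\dot\sigma_i$-equivariant map to $TG$. Since $\Pi_i'$ acts freely on $\widetilde{\partial_iM}$, there is such a map with values in $TH_i$. For this map the pairing is $\langle\dot\sigma_i^*\Theta_{H_i},z_i'\rangle$.
\end{proof}

\section{The case of abelian subgroups}\label{sec:abelian}

Put $p=n-2$. Call an abelian subalgebra $\fc=\ft\oplus\fa$ \emph{admissible} if $\fa\subset\fp$ and $\ft$ is the Lie algebra of a torus in $K$. The group $\exp\fc$ is then closed. By \eqref{eq:linear}, its variation class is an element of $\Lambda^p\fa^*\otimes\fc^*$, that is, a linear map
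$$\Theta_\fc:\fc\longrightarrow\Lambda^p\fa^*.$$
By Lemma \ref{lem:natural}, these maps are compatible with inclusions of admissible subalgebras and with conjugation by $K$.

Every admissible subalgebra lies in a $\theta$-stable Cartan subalgebra, and these are admissible. Fix such a Cartan subalgebra $\fc=\ft\oplus\fa$. For $x\in\ft\cup\fa$, let $\fl_x$ be the centralizer of $x$ in $\fg$ and let $\fz_x$ be the center of $\fl_x$. The algebra $\fl_x$ is $\theta$-stable and reductive, and $\fz_x\subset\fc$ is the common kernel of the roots that vanish on $x$. We call $\fz_x\cap\fp$ the \emph{split center} of $\fl_x$.

\begin{lemma}\label{lem:center}
For $x\in\ft\cup\fa$, the form $\Theta_\fc(x)$ is pulled back from $\fz_x\cap\fp$.
\end{lemma}

\begin{proof}
Extend $\fa$ to a maximal abelian subspace $\fa'$ of $\fl_x\cap\fp$. The subalgebras
$$\fc'=(\fz_x\cap\fk)\oplus\fa',\qquad\fc''=(\fz_x\cap\fk)\oplus\fa$$
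are admissible, and $x\in\fc''\subset\fc\cap\fc'$. Therefore
$$\Theta_\fc(x)=\Theta_{\fc''}(x)=\Theta_{\fc'}(x)|_\fa.$$

The restricted Weyl group of $(\fl_x,\fa')$ is generated by reflections, and its fixed space is $\fz_x\cap\fp$. Its elements are realized in the connected subgroup of $K$ with Lie algebra $\fl_x\cap\fk$. These representatives fix $\fz_x$ pointwise, so they fix $x$ and normalize $\fc'$. Hence they preserve $\Theta_{\fc'}(x)$, and Lemma \ref{lem:reflection} applies.
\end{proof}

\begin{lemma}\label{lem:span}
The Cartan subalgebra $\fc$ is spanned by elements $x\in\ft\cup\fa$ with $\dim(\fz_x\cap\fp)\leq1$.
\end{lemma}

\begin{proof}
The roots of $(\fg_{\mathbb C},\fc_{\mathbb C})$ are real on $\fa$ and imaginary on $\ft$, and their common kernel is zero. Hence each of $\fa$ and $\ft$ is spanned by lines cut out in it by kernels of roots. If $x$ spans such a line in $\fa$, then $\fz_x\cap\fp=\R x$, as required.

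Suppose that $x$ spans such a line in $\ft$, so that $\fz_x\cap\fk=\R x$. Choose a system of simple roots for which $ix$ is dominant. The simple roots that do not vanish on $x$ restrict to a basis $\Delta$ of the dual of $\fz_x\otimes\mathbb C$.

Consider the additive semigroup generated by the restrictions to $\fz_x\otimes\mathbb C$ of all roots that are positive on $ix$. It consists of the nonzero nonnegative integer combinations of $\Delta$. The involution $\theta$ fixes $x$ and permutes the roots. It therefore preserves this semigroup and permutes its set $\Delta$ of indecomposable elements.

The number of $\theta$-orbits in $\Delta$ is the dimension of the fixed space of $\theta$ in $\fz_x$, which is one. Since $\theta^2=1$, we get $\dim\fz_x=|\Delta|\leq2$. Thus $\dim(\fz_x\cap\fp)\leq1$.
\end{proof}

\begin{proposition}\label{prop:abelian}
If $n\geq4$, then $\Theta_\fc=0$ for every admissible $\fc$.
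\end{proposition}

\begin{proof}
It suffices to treat a $\theta$-stable Cartan subalgebra. A form of degree $p\geq2$ on a space of dimension at most one is zero. By Lemmas \ref{lem:center} and \ref{lem:span}, the linear map $\Theta_\fc$ vanishes on a spanning set.
\end{proof}

\section{General case}\label{sec:general}

\begin{proposition}\label{prop:vanish}
If $n\geq4$, then $\Theta_{S_Q}=0$ for every standard parabolic subgroup $Q$.
\end{proposition}

\begin{proof}
Let $T$ be a maximal torus of $K_Q$. A $\fk_Q$-invariant linear form on $\fk_Q\oplus\fa_Q$ is determined by its restriction to $\ft\oplus\fa_Q$. By Lemma \ref{lem:weights}, the restriction map
$$\mathcal L^{n-1}(S_Q)\longrightarrow\mathcal L^{n-1}(TA_Q)$$
is therefore injective. It sends $\Theta_{S_Q}$ to $\Theta_{\ft\oplus\fa_Q}$, which vanishes by Proposition \ref{prop:abelian}.
\end{proof}

Along an arbitrary path of representations, the amenable subgroup containing a peripheral image may change type or fail to move differentiably. We avoid this difficulty by first counting the values of $\kappa(\rho)$.

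\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $i$, choose a subgroup $\Pi_i'<\Pi_i$ of index at most $d(G)$ and a standard parabolic subgroup $Q_i$. There are finitely many choices, because the $\Pi_i$ are finitely generated. For each choice consider
$$\mathcal Z=\{(\rho,g_1,\dots,g_r)\in\Hom(\Gamma,G)\times G^r : g_i^{-1}\rho(\Pi_i')g_i\subset S_{Q_i}\text{ for all }i\}.$$
This set is semialgebraic, since the conditions need only be checked on finite generating sets. By Lemma \ref{lem:moore}, $\Ham(\Gamma,G)$ is the union of the projections of these finitely many sets. It is thus semialgebraic, and it is closed by Lemma \ref{lem:continuous}.

Let $n\geq4$. Each $\mathcal Z$ has finitely many connected components. Any two points of a component are joined by a continuous semialgebraic path, which is $C^1$ outside a finite set. Along such a path $\kappa(\rho)$ is continuous by Lemma \ref{lem:continuous}. Its derivative vanishes outside the finite set by Propositions \ref{prop:variation} and \ref{prop:vanish}. Hence $\kappa(\rho)$ is constant on each component of $\mathcal Z$.

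It follows that $\kappa(\rho)$ takes finitely many values on $\Ham(\Gamma,G)$. Being continuous, it is constant on each connected component.
\end{proof}

\section{Rationality}\label{sec:rational}

Following an idea of \cite{BBI2}, we reduce modulo $\Z$ and study the resulting class on the boundary. Let $H^*_B$ denote cohomology defined by invariant Borel cochains. For a connected Lie group $H$ there are natural isomorphisms
$$H^*_B(H,\R)\cong H^*_c(H,\R),\qquad H^*_B(H,\Z)\cong H^*(BH,\Z),$$
and the sequence $0\to\Z\to\R\to\R/\Z\to0$ induces a long exact sequence \cite{Wi,AM}.

Let $\Lambda$ be either $\Z$ or $\{0\}$. Suppose that
$$C=Z+\delta U,$$
where $Z$ and $U$ are $G$-invariant Borel cochains and $Z$ takes values in $\Lambda$. This is possible with $\Lambda=\Z$ when $\kappa$ is integral, and with $\Lambda=\{0\}$ when $\kappa$ lies in the kernel of the comparison map.

Let $H$ be closed, connected and amenable, with primitive $\beta$. Then $\delta(U-\beta)=-Z$, so $U-\beta$ defines a class
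$$\Phi_H\in H^{n-1}_B(H,\R/\Lambda).$$
This class is independent of $\beta$ and compatible with restriction. For connected $H_i$, formula \eqref{eq:cover} becomes
\begin{equation}\label{eq:mod}
\kappa(\rho)=\langle f^*Z,z\rangle+\sum_i\frac{x_i}{d_i},\qquad
x_i\equiv\langle\sigma_i^*\Phi_{H_i},z_i'\rangle\pmod\Lambda,
\end{equation}
where $x_i=\langle(g_i^{-1}f)^*(U-\beta_{H_i}),z_i'\rangle$. The congruence follows from \eqref{eq:prism}, as in the proof of Proposition \ref{prop:variation}.

\begin{lemma}\label{lem:split}
$\Phi_{A_0}=0$.
\end{lemma}

\begin{proof}
Let $g$ normalize $A_0$ and let $\beta$ be a primitive for $A_0$. Then $\beta'=c_g^*\beta-h_gC$ is another one. By \eqref{eq:conj},
$$c_g^*(U-\beta)=U-\beta'+\delta h_gU-h_gZ.$$
Thus $\Phi_{A_0}$ is $W$-invariant. Since $A_0$ is contractible, $H^{n-1}_B(A_0,\R/\Lambda)\cong\Lambda^{n-1}\fa_0^*$, and Lemma \ref{lem:reflection} applies.
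\end{proof}

\begin{proposition}\label{prop:kernel}
For $n\geq2$ and boundary-amenable $\rho$, the number $\kappa(\rho)$ depends only on the image of $\kappa$ in $H^n_c(G,\R)$.
\end{proposition}

\begin{proof}
By linearity we may assume that this image is zero, and take $\Lambda=\{0\}$. By Lemma \ref{lem:weights}, restriction from $S_Q$ to $A_Q$ is injective on real cohomology. Lemma \ref{lem:split} gives $\Phi_{S_Q}=0$ for all standard $Q$. Lemma \ref{lem:moore} and \eqref{eq:mod} then give $\kappa(\rho)=0$.
\end{proof}

\begin{lemma}\label{lem:torus}
Let $n\geq4$ and $\Lambda=\Z$. Let $H=TA_QN_Q$, where $Q$ is standard and $T<K_Q$ is a torus, and let $\pi:H\to T$ be the projection. Let $\sigma:\Pi\to H$ be a homomorphism such that $\pi\circ\sigma$ factors through a finitely generated free abelian group. Then $\sigma^*\Phi_H$ vanishes on $H_{n-1}(\Pi,\Z)$.
\end{lemma}

\begin{proof}
The class $\Phi_H-\pi^*\Phi_T$ restricts to zero on $T$. Since $BT\to BH$ is a homotopy equivalence, its image in $H^n_B(H,\Z)$ is zero. It therefore comes from a class $y\in H^{n-1}_c(H,\R)\cong\Lambda^{n-1}\fa_Q^*$. Restricting to $A_Q$ and using Lemma \ref{lem:split}, we find $y=0$. Hence $\Phi_H=\pi^*\Phi_T$.

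Since $T$ is compact, $H^{n-1}_B(T,\R/\Z)\cong H^n(BT,\Z)$. This group is zero for odd $n$, so assume $n=2k$. The $m$-th power map of $T$ acts on it by $m^k$.

Let $J$ be a finitely generated free abelian group and let $w\in H_{n-1}(J,\Z)$. For a homomorphism $\tau:J\to T$, put $x(\tau)=\langle\tau^*\Phi_T,w\rangle\in\R/\Z$. We may obtain $\tau^m$ by taking $m$-th powers either in $T$ or in $J$. Therefore
$$x(\tau^m)=m^kx(\tau)=m^{n-1}x(\tau).$$
The integer $e=2^{n-1}-2^k$ is positive because $n\geq4$, and it annihilates every $x(\tau)$. Since $J$ is free and $T$ is divisible, every $\tau$ can be written as $\tau_0^e$. Thus $x(\tau)=e^kx(\tau_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Take $\Lambda=\Z$. By Lemma \ref{lem:moore}, the image of a finite index subgroup of $\Pi_i$ is conjugate into some $S_Q$. The closure of its projection to $K_Q$ is a compact, virtually solvable Lie group, so its identity component is a torus $T$. Passing to a further finite index subgroup $\Pi_i'$, we may assume that the projection is a finitely generated torsion-free subgroup of $T$. Lemma \ref{lem:torus} shows that each $x_i$ in \eqref{eq:mod} is an integer. Hence
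$$\mathrm{lcm}(d_1,\dots,d_r)\cdot\kappa(\rho)\in\Z.$$
If the peripheral subgroups are amenable, their images are virtually solvable by the Tits alternative \cite{Ti}.

Finally, suppose that each $\partial_iM$ is flat. By Bieberbach's theorems, $\Pi_i$ has a free abelian subgroup whose index is bounded in terms of $n$. An abelian subgroup of the compact connected group $K_Q$ normalizes a maximal torus \cite{BS}. Together with Lemma \ref{lem:moore}, this gives a free abelian $\Pi_i'$, of index bounded in terms of $G$ and $n$, whose image is conjugate into some $TA_QN_Q$. Lemma \ref{lem:torus} applies to $\Pi_i'$, and the bound on the denominator follows.
\end{proof}

\section{$3$-dimensional and $2$-dimensional cases}\label{sec:low}

For $n\leq3$ the forms $\Theta_\fc(x)$ have degree at most one, so a one-dimensional split center can carry them. They still vanish after restriction to suitable subgroups.

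\begin{proof}[Proof of Theorem \ref{thm:low}]
Let $n=3$. For $kan\in S_Q$, the moduli of the eigenvalues of $\mathrm{Ad}(kan)$ are the eigenvalues of $\mathrm{Ad}(a)$. They all equal one only when $a=1$. For the representations in (1), Lemma \ref{lem:moore} therefore holds with $K_QN_Q$ in place of $S_Q$. By Lemma \ref{lem:weights}, $\Theta_{S_Q}$ is represented by an element of $\fa_Q^*\otimes(\fk_Q\oplus\fa_Q)^*$. This cochain restricts to zero on $\fk_Q\oplus\fn_Q$, so $\Theta_{K_QN_Q}=0$.

Let $n=2$. By Lemma \ref{lem:weights}, restriction identifies $\Theta_{A_0N_0}$ with $\Theta_{A_0}\in\fa_0^*$. This element is $W$-invariant by Lemma \ref{lem:natural}, so it is zero.

In each case, repeat the proof of Theorem \ref{thm:main} with $K_QN_Q$, respectively $A_0N_0$, in place of $S_Q$. It shows that $\kappa(\rho)$ takes finitely many values on the set in question. Local constancy follows from Lemma \ref{lem:continuous}.
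\end{proof}

\end{document}
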